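\documentclass[leqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Th}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Cor}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Lemma]{Definition}
\newtheorem{Notation}[Lemma]{Notation}
\newtheorem{Constr}[Lemma]{Construction}
\newtheorem{Example}[Lemma]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Prod}{Prod}
\DeclareMathOperator{\Cog}{Cog}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\fgrade}{fgrade}
\DeclareMathOperator{\cd}{cd}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
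\newcommand{\V}{\mathcal{V}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Dp}{\mathbf{D}^{+}}

\begin{document}

\title{Higher cotilting sheaves on noetherian schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cotilting classes have been classified over commutative noetherian rings in every injective dimension, and the hereditary ones over noetherian schemes in injective dimension one. We classify the hereditary $n$-cotilting classes of quasi-coherent sheaves for every noetherian scheme $X$ and every $n$, and construct a cotilting sheaf for each. The classes are given by lower bounds on depth. For $n\ge2$, these bounds meet an obstruction with no affine counterpart, measured by the formal local cohomology of the complements of affine open sets. If $X$ has an ample family of line bundles, the hereditary classes are exactly the twist invariant ones. If $X$ is quasi-finite over a noetherian affine scheme, every cotilting class is hereditary. An example on $\mathbb P^3$ shows that closure under injective envelopes no longer implies twist invariance when $n=2$.
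\end{abstract}

\maketitle

\section{Introduction}

Over a commutative noetherian ring $R$, the $n$-cotilting classes are known from \cite{APST}. Each is defined by inequalities $\depth M_\p\ge f(\p)$, where $f\colon\Spec R\to\{0,\dots,n\}$ is monotone and bounded by the depth of $R$. Cotilting modules inducing these classes were constructed in \cite{STH}. For a noetherian scheme $X$, \v{C}oupek and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{CS} settled the case $n=1$. They singled out the cotilting classes that come from hereditary torsion pairs, and parametrized them by the specialization closed subsets of $X$ that avoid its associated points.

These results leave open the corresponding problem for $n\ge2$ on non-affine schemes. Two related classifications are available. Monotone functions on $X$ describe the compactly generated tensor $t$-structures \cite{DS}, and on a semi-separated scheme, functions bounded by the depth of $\OO_X$ describe the hereditary Tor-pairs generated by sheaves of finite flat dimension \cite{HHL}. The main difficulty on a general scheme is that a cotilting class must generate $\QCoh X$. Flat sheaves are of no help here, since they generate only if $X$ is semi-separated \cite{SS}.

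Our main result, Theorem \ref{thm:main}, solves the problem for all $X$ and $n$. The hereditary $n$-cotilting classes are again given by inequalities $\depth F_x\ge f(x)$, and we determine exactly which functions $f$ occur. The answer is simplest when $X$ locally has dualizing complexes. Cover $X$ by finitely many affine open sets, and let the ideal sheaves $\fa_b$ define their complements. Then a monotone $f$ occurs if and only if
\[
f(x)\le\depth\OO_{X,x}\qquad\text{and}\qquad f(x)\le 1+\fgrade(\fa_{b,x},\OO_{X,x})
\]
for all $x$ and $b$, where $\fgrade$ is the formal grade of \cite{PS,Sch} (Corollary \ref{cor:delta}). The second inequality imposes nothing new when $n=1$ or $X$ is semi-separated. In general it does, and it can depend on the characteristic even for smooth $X$ (Example \ref{ex:glue}). As an application, the big Cohen--Macaulay sheaves on a finite dimensional Cohen--Macaulay scheme generate only if the scheme is semi-separated (Corollary \ref{cor:CM}). For such schemes this strengthens \cite{SS}.

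Theorem \ref{thm:twist} describes the scope of the classification. A cotilting class is hereditary exactly when it is compatible with the derived sheaf Hom. In the presence of an ample family, this amounts to invariance under twists. On a scheme quasi-finite over a noetherian affine scheme it is automatic, so there we obtain \emph{all} cotilting classes. We do not classify the non-hereditary classes on projective schemes, which already for $n=1$ involve non-hereditary torsion pairs of coherent sheaves. We end with a non-hereditary $2$-cotilting class on $\mathbb P^3$ that is closed under injective envelopes (Theorem \ref{thm:P3}); by \cite{CS}, no such class exists for $n=1$.

\section{Preliminaries}

Let $\G$ be a Grothendieck category. Products in $\G$ need not be exact. For an object $M$, we write $\Add M$ and $\Prod M$ for the summands of direct sums and of products of copies of $M$, and $\Cog M$ for the subobjects of such products. The injective envelope of $M$ is $E(M)$, and $E^j(M)$ is the $j$th term of its minimal injective resolution.

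For complexes $K,L$ in the bounded below derived category $\Dp(\G)$, put $\Ext^m(K,L)=\Hom(K,L[m])$. Brutal truncations are denoted by $\sigma^{\ge j}$, $\sigma^{<j}$, and so on. The symbols ${}^\perp(-)$ and $(-)^\perp$ refer to objects of $\G$ and to the vanishing of $\Ext^m$ for all $m>0$.

A class is \emph{generating} if each object is a quotient of a direct sum of its members. We will repeatedly use that a complex $A$ is exact in a given degree whenever $\Hom(G,A)$ is so for all $G$ in a generating class.

\begin{Def}\label{def:cotilt}
An object $C$ is \emph{$n$-cotilting} if
\begin{itemize}
\item[(C1)] the injective dimension of $C$ is at most $n$;
\item[(C2)] $\Prod C\subseteq{}^\perp C$;
\item[(C3)] ${}^\perp C$ is generating and contained in $\Cog C$.
\end{itemize}
Then $\C={}^\perp C$ is an \emph{$n$-cotilting class}. For $i\ge0$, we set
\begin{align*}
\V(C)&=\{K\in\Dp(\G)\mid \Ext^m(K,C)=0\text{ for all }m>0\},\\
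\C_i&=\{F\in\G\mid \Ext^m(F,C)=0\text{ for all }m>i\}.
\end{align*}
We call $\C$ \emph{hereditary} if every $\C_i$ is closed under injective envelopes.
\end{Def}

For modules, this is the usual notion of a cotilting module, by \cite{Baz04} and Lemma \ref{lem:basic}(i) below. For $n=1$, it is the definition of \cite{CS}, and $\C$ is hereditary precisely when it is the torsion-free class of a hereditary torsion pair.

Note that $\C=\C_0\subseteq\dots\subseteq\C_n=\G$, and that $F\in\C_i$ if and only if $F[-i]\in\V(C)$. Each $\C_i$ is closed under direct sums, summands and extensions. By dimension shifting, it consists of the objects with a $\C$-resolution of length at most $i$.

In the next two lemmas $C$ is $n$-cotilting. The first part of the first lemma is the Auslander--Buchweitz construction \cite{AB}.

\begin{Lemma}\label{lem:basic}
Let $\omega_i$ be the class of all $W$ admitting an exact sequence $0\to P_i\to\dots\to P_0\to W\to0$ with all $P_j\in\Prod C$.
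\begin{itemize}
\item[(i)] Each $M\in\C_i$ embeds in some $W\in\omega_i$ with $W/M\in\C$.
\item[(ii)] $\Prod C=\C\cap\C^\perp$. The classes $\V(C)$ and $\C_i$ depend only on $\C$.
\item[(iii)] The class $\omega_i\subseteq\C_i$ is closed under products. So is the class of injective objects in $\C_i$.
\item[(iv)] If $K$ is a complex in degrees $\ge0$ with $K^j\in\C_{i+j}$ for all $j$, then $K[-i]\in\V(C)$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) For $i=0$, the evaluation map $M\to C^{\Hom(M,C)}$ is monic by (C3). Every map $M\to C$ extends along it, so its cokernel lies in $\C$ by (C2).

For $i>0$, choose an exact sequence $0\to N\to G'\to M\to0$ with $G'\in\C$. Then $N\in\C_{i-1}$, so $N\subseteq W'\in\omega_{i-1}$ with $W'/N\in\C$. The pushout $G$ of $G'\leftarrow N\to W'$ lies in $\C$, and $G/W'\cong M$. Embed $G$ in some $P\in\Prod C$ with $P/G\in\C$, and take $W=P/W'$.

(ii) Let $J$ be an injective resolution of $C$ and $I$ a set. For $G\in\C$, the complex $\Hom(G,J^I)$ is exact in positive degrees. Hence $J^I$ resolves $C^I$, and $\Ext^m(K,C^I)\cong\Ext^m(K,C)^I$ for all $K$. This gives $\Prod C\subseteq\C\cap\C^\perp$, and shows that $\V(C)$ depends only on $\Prod C$. Conversely, if $M\in\C\cap\C^\perp$, then the embedding in (i) for $i=0$ splits.

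(iii) A sequence as in the definition of $\omega_i$ stays exact under $\Hom(G,-)$ for $G\in\C$, because $P_j\in\C^\perp$. Therefore a product of such sequences is exact. By (i), the injective objects of $\C_i$ are summands of objects of $\omega_i$, which gives the second claim.

(iv) By (C1), $\Ext^m(\sigma^{>n}K,C)=0$ for $m\ge0$. Hence
\begin{equation}\label{eq:trunc}
\Ext^m(K,C)\cong\Ext^m(\sigma^{\le n}K,C)\qquad(m>0).
\end{equation}
The complex $\sigma^{\le n}K$ is a finite extension of the complexes $K^j[-j]$, and $\Ext^{m+j}(K^j,C)=0$ for $m>i$.
\end{proof}

We also need closure under direct limits. For modules it is due to Bazzoni \cite{Baz03} and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{Sto}, and for $n=1$ it is in \cite{CS}. We adapt the counting argument used for modules, which goes back to Hunter \cite{Hun}, with a tree construction as in \cite{Sar}.

\begin{Lemma}\label{lem:limits}
\begin{itemize}
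\item[(i)] Each $\C_i$ is closed under direct limits.
\item[(ii)] If $(K_\alpha)$ is a direct system of complexes in degrees $\ge0$ which belong to $\V(C)$, then $\varinjlim K_\alpha\in\V(C)$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) We use downward induction, so assume the claim for $\C_{i+1}$. By \cite[Corollary 1.7]{AR}, it suffices to consider a system $(F_\alpha)_{\alpha<\lambda}$ in $\C_i$ indexed by an infinite regular cardinal. We must show that $\Ext^{i+1}(\varinjlim F_\alpha,C)=0$.

By Lemma \ref{lem:basic}, all $F_\alpha$ embed in a single $W\in\omega_i$, and $\Prod W\subseteq\C_i$. The evaluation maps $F_\alpha\to P_\alpha:=W^{\Hom(F_\alpha,W)}$ form a direct system of monomorphisms with cokernels in $\C_{i+1}$. The limit of the cokernels lies in $\C_{i+1}$. It is thus enough to show $\Ext^{i+1}(L,C)=0$ for $L=\varinjlim P_\alpha$. Write $p_{\beta\alpha}\colon P_\alpha\to P_\beta$ for the transition maps.

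Let $\mu$ be the cardinality of $\Hom\big((\prod_\alpha P_\alpha)^\lambda,E^i(C)\big)$. Choose a strong limit cardinal $\kappa>\max(\mu,\lambda)$ of cofinality $\lambda$. Then $\kappa^{<\lambda}=\kappa$ and $\kappa^\lambda=2^\kappa$. Let $T$ be the tree of all sequences $t$ in $\kappa$ of length $\ell(t)<\lambda$. It has $\kappa$ nodes and $2^\kappa$ branches $b\colon\lambda\to\kappa$. For $S\subseteq T$, put $P_S=\prod_{t\in S}P_{\ell(t)}$. Let $A\subseteq P_T$ be the directed union of the $P_S$ with $|S|<\lambda$. There are $\kappa$ such sets, and $|\Hom(P_S,E^i(C))|\le\mu$ for each. Consequently $|\Ext^i(A,C)|\le2^\kappa$.

For a branch $b$, let $g_{b,\alpha}\colon P_\alpha\to P_T$ have component $p_{\beta\alpha}$ at the node $b|\beta$ for $\alpha\le\beta<\lambda$, and zero elsewhere. Consider the triples $(\Phi,\alpha,S)$ in which $\Phi$ is a finite set of branches with distinct restrictions to $\alpha$, and $S$ is a set of fewer than $\lambda$ nodes, all of length $<\alpha$, containing $b|\beta$ for all $b\in\Phi$ and $\beta<\alpha$. These triples form a directed set under the componentwise order. The maps
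\[
(g_{b,\alpha})_{b\in\Phi}\colon P_\alpha^{(\Phi)}\longrightarrow P_T/P_S
\]
form a direct system. Each is a split monomorphism, as one sees by projecting to the nodes $b|\alpha$. In the limit we get a monomorphism $L^{(2^\kappa)}\to P_T/A$ whose cokernel is a direct limit of objects of $\Prod W$, and so lies in $\C_{i+1}$.

Write the image as $B/A$. Since $P_T\in\C_i$ and $P_T/B\in\C_{i+1}$, we have $\Ext^{i+1}(B,C)=0$. Hence $\Ext^i(A,C)$ maps onto $\Ext^{i+1}(L,C)^{2^\kappa}$. Comparing cardinalities gives $\Ext^{i+1}(L,C)=0$.

(ii) By \eqref{eq:trunc}, we may assume that the complexes lie in degrees $0,\dots,n$. Every direct system of objects is a quotient of one of the form $\alpha\mapsto\bigoplus_{\beta\le\alpha}G_\beta$ with $G_\beta\in\C$. Resolving in the abelian category of direct systems, we get compatible quasi-isomorphisms $Q_\alpha\to K_\alpha$, where $Q_\alpha$ lies in degrees $\le n$ and has terms in $\C$. Put $N_\alpha=\Coker(Q_\alpha^{-1}\to Q_\alpha^0)$. Then $K_\alpha$ is quasi-isomorphic to
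\[
N_\alpha\to Q^1_\alpha\to\dots\to Q^n_\alpha .
\]
It follows that $\Ext^m(N_\alpha,C)\cong\Ext^m(K_\alpha,C)=0$ for $m>0$. By (i), the limit of the displayed complexes has terms in $\C$. Now apply Lemma \ref{lem:basic}(iv).
\end{proof}

\section{Chains of classes of injective objects}

In this section $\G$ is locally noetherian. Thus direct sums of injective objects are injective, and each injective object is a direct sum of indecomposable ones.

\begin{Def}
An \emph{$n$-chain} $\I$ is a sequence $\I_0\subseteq\dots\subseteq\I_n$ of classes of injective objects, each closed under products and summands, such that $\I_n$ contains all injective objects. We put $\I_j=\{0\}$ for $j<0$ and $\I_j=\I_n$ for $j>n$.

Let $\V(\I)$ consist of the objects of $\Dp(\G)$ isomorphic to a complex $J$ with $J^j\in\I_j$ for all $j$. Put $\C(\I)=\V(\I)\cap\G$.
\end{Def}

Membership in $\V(\I)$ can be read off the minimal injective resolution, since that is a summand of every injective resolution. Let $W_i$ be the direct sum of representatives of the indecomposable objects of $\I_i$. A direct sum of injective objects is a summand of their product, so $\I_i=\Add W_i=\Prod W_i$. In particular, every $M$ has an \emph{$\I_i$-precover}, that is, a map $E\to M$ with $E\in\I_i$ through which all maps from objects of $\I_i$ to $M$ factor. One may take $E=W_i^{(\Hom(W_i,M))}$.

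\begin{Def}
A \emph{test complex} for $\I$ is a complex $D$ in degrees $0,\dots,n$, with $D^j\in\I_j$, such that
\[
\V(\I)=\{K\in\Dp(\G)\mid\Ext^m(K,D)=0\text{ for all }m>0\}.
\]
\end{Def}

For modules over a commutative noetherian ring, the following complexes, and the homotopy argument that goes with them, are due to \v{S}\v{t}ov\'{\i}\v{c}ek, Trlifaj and Herbera \cite[\S\S3--4]{STH}. Here they need not be exact, and their cohomology will carry the obstruction.

\begin{Constr}\label{constr}
For $0\le i\le n$, define a complex
\[
D_i\colon\quad D_i^0\longrightarrow\dots\longrightarrow D_i^{i-1}\longrightarrow D_i^i=W_i
\]
from right to left. The differential $D_i^{j}\to D_i^{j+1}$ is an $\I_j$-precover of the object of cycles in degree $j+1$, followed by the inclusion. Put $D=\bigoplus_{i=0}^nD_i$.
\end{Constr}

\begin{Prop}\label{prop:test}
The complex $D$ of Construction \ref{constr} is a test complex.
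\end{Prop}

\begin{proof}
Let $J^j\in\I_j$ for all $j$, and let $u\colon J\to D_i[m]$ be a non-zero chain map with $m>0$. Take the largest $j$ with $u^j\ne0$. Then $j\ge0$, and $u^j$ lands in the cycles of $D_i^{j+m}$. As $J^j\in\I_{j+m-1}$, it lifts to $D_i^{j+m-1}$. Subtracting the resulting null-homotopic map kills $u^j$ and otherwise changes only $u^{j-1}$. After finitely many steps, we see that $u$ is null-homotopic.

Conversely, let $K\notin\V(\I)$ have minimal injective resolution $J$. Choose $j$ least with $J^j\notin\I_j$, and then $i$ least with $J^j\in\I_i$. We have $0\le i\le n$ and $i>j$. The intersection of the kernels of all maps $J^j\to W_{i-1}$ is non-zero, since $J^j\notin\Prod W_{i-1}$. By minimality, the cycles are essential in $J^j$, so they meet this intersection in some $M\ne0$. By injectivity, $\Hom(M,\I_{i-1})=0$.

Choose $g\colon J^j\to W_i$ with $g|_M\ne0$. It defines a chain map $\sigma^{\ge j}J\to D_i[i-j]$. Every null-homotopic map vanishes on $M$, because $M$ consists of cycles and $\Hom(M,D_i^{i-1})=0$. Thus the middle term of the exact sequence
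\[
\Ext^{i-j}(J,D_i)\to\Ext^{i-j}(\sigma^{\ge j}J,D_i)\to\Ext^{i-j+1}(\sigma^{<j}J,D_i)
\]
is non-zero. The last term vanishes by the first paragraph. Hence $\Ext^{i-j}(K,D)\ne0$.
\end{proof}

\begin{Prop}\label{prop:cover}
Let $D$ be any test complex and $c\ge0$. Assume that $H^m(D^I)=0$ for all $m>c$ and all sets $I$. Then each $M\in\G$ admits a morphism $K\to M$ in $\Dp(\G)$ which is epic on $H^0$, where $K[-c]\in\V(\I)$ and $H^m(K)=0$ for $m>0$.
\end{Prop}

\begin{proof}
For $i=\max(n,c),\dots,c$, we construct $K_i\to M$, epic on $H^0$, such that $K_i$ has no positive cohomology and $\Ext^m(K_i,D)=0$ for $m>i$. We start with $M$ itself.

Given $K_i$ with $i>c$, put $I=\Ext^i(K_i,D)$. As $D$ is a bounded complex of injective objects, $D^I$ is also the product in $\Dp(\G)$. Complete the evaluation map to a triangle
\[
K_{i-1}\longrightarrow K_i\longrightarrow D^I[i]\longrightarrow K_{i-1}[1].
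\]
The complex $D^I[i]$ has cohomology only in negative degrees. So $K_{i-1}$ has no positive cohomology, and $H^0(K_{i-1})\to H^0(K_i)$ is epic. For $m\ge i$, consider the exact sequence
\[
\Ext^{m-i}(D^I,D)\to\Ext^m(K_i,D)\to\Ext^m(K_{i-1},D)\to\Ext^{m-i+1}(D^I,D).
\]
The last term is zero since $D^I\in\V(\I)$. The first map is onto, by construction if $m=i$, and trivially if $m>i$. Hence $\Ext^m(K_{i-1},D)=0$. Finally, take $K=K_c$.
\end{proof}

\begin{Th}\label{thm:abstract}
Let $D$ be any test complex for an $n$-chain $\I$. The following are equivalent:
\begin{itemize}
\item[(i)] $\C(\I)$ is an $n$-cotilting class;
\item[(ii)] $\C(\I)$ is generating;
\item[(iii)] $D^I$ is exact in positive degrees for every set $I$.
\end{itemize}
In this case $C=H^0(D)$ is $n$-cotilting and $\V(C)=\V(\I)$. The assignment $\I\mapsto\C(\I)$ is a bijection from the $n$-chains satisfying these conditions to the hereditary $n$-cotilting classes.
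\end{Th}

\begin{proof}
(i)$\Rightarrow$(ii) holds by (C3). For (ii)$\Rightarrow$(iii), note that $H^m\Hom(G,D^I)=\Ext^m(G,D)^I=0$ for $G\in\C(\I)$ and $m>0$.

Assume (iii). Then $D^I$ is an injective resolution of $C^I$. This gives (C1), (C2) and $\V(C)=\V(\I)$. Objects of $\V(\I)$ have no negative cohomology, so Proposition \ref{prop:cover} with $c=0$ shows that ${}^\perp C=\C(\I)$ is generating. For $F\in{}^\perp C$, the cone of the evaluation map $F\to C^{\Hom(F,C)}$ lies in $\V(C)=\V(\I)$. Its cohomology in degree $-1$ therefore vanishes, so the map is monic. This proves (C3), and hence (i).

For $\C=\C(\I)$ as above, $\C_i$ consists of the $F$ with $E^j(F)\in\I_{i+j}$ for all $j$. So $\C$ is hereditary, and $\I_i$ is recovered as the class of injective objects in $\C_i$.

Conversely, let $\C$ be a hereditary $n$-cotilting class, and let $\I_i$ be the class of injective objects in $\C_i$. This is an $n$-chain by Lemma \ref{lem:basic}(iii). If $F\in\C_i$, then $E(F)\in\I_i$, and hence $E(F)/F\in\C_{i+1}$. By induction, $\C\subseteq\C(\I)$. The reverse inclusion follows from Lemma \ref{lem:basic}(iv).
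\end{proof}

If $\G$ is the category of right modules over a right noetherian ring $R$, then (ii) just says that $R\in\C(\I)$. For sheaves, deciding (ii) is our next task.

\section{Constructing the cotilting sheaves}

From now on, $X$ is a noetherian scheme. For $x\in X$, let $\iota_x\colon\Spec\OO_{X,x}\to X$ be the canonical map and $\kappa(x)$ the residue field. Put $k(x)=\iota_{x*}\kappa(x)$ and $E(x)=\iota_{x*}E(\kappa(x))$.

We use the following standard facts; see \cite[Chapter VI]{Gab} and \cite[\S II.7]{Har}. The category $\QCoh X$ is locally noetherian. Its injective objects are the direct sums of the sheaves $E(x)$, and they are injective as $\OO_X$-modules. The functor $\iota_{x*}$ preserves direct limits, and is exact on modules supported at the closed point. The hereditary torsion classes consist of the sheaves supported in a specialization closed set $Z$. We write $\Gamma_Z$ for the corresponding torsion functor, and $H^j_Z$ for its derived functors, which take values in sheaves.

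\begin{Notation}
A function $f\colon X\to\{0,\dots,n\}$ is \emph{monotone} if all the sets $Z_t=\{x\mid f(x)\ge t\}$ are specialization closed. Let $\I_j(f)$ be the class of direct sums of sheaves $E(x)$ with $f(x)\le j$.

A class of injective objects closed under products and summands consists of the torsion-free injective objects of the hereditary torsion pair that it cogenerates. Hence $f\mapsto\I(f)$ is a bijection from monotone functions to $n$-chains.

For $K\in\Dp(\QCoh X)$, put $\depth K_x=\inf\{j\mid\Ext^j_{\OO_{X,x}}(\kappa(x),K_x)\ne0\}$. This is the first degree in which $E(x)$ occurs in the minimal injective resolution of $K$. Therefore
\[
\V_f:=\V(\I(f))=\{K\mid\depth K_x\ge f(x)\text{ for all }x\in X\}.
\]
We write $\C_f=\V_f\cap\QCoh X$.
\end{Notation}

A tower $(M_r)_{r\ge1}$ is \emph{pro-zero} if for each $r$ there is $s\ge r$ such that $M_s\to M_r$ is zero. Such towers are closed under subobjects, quotients and extensions. For an ideal $\fa$ of a noetherian local ring $(S,\m)$, the \emph{formal grade} is
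\[
\fgrade(\fa,S)=\inf\{j\mid \textstyle\varprojlim_r H^j_\m(S/\fa^r)\ne0\};
\]
see \cite{Sch}. It depends only on the radical of $\fa$, and is infinite for $\fa=S$. The modules $H^j_\m(S/\fa^r)$ are artinian, so the tower satisfies the Mittag-Leffler condition. Its limit thus vanishes if and only if it is pro-zero.

The key step computes the local cohomology of a test complex.

\begin{Prop}\label{prop:key}
Let $R$ be a commutative noetherian ring, $\fa$ an ideal, $f$ a monotone function on $\Spec R$, and $D$ a test complex for $\I(f)$. For $c\ge0$, consider the conditions:
\begin{itemize}
\item[(i)] $H^m(\Gamma_\fa(D^I))=0$ for all $m>c$ and all sets $I$;
\item[(ii)] the tower $(H^j_{Z_t}(R/\fa^r))_r$ is pro-zero whenever $j<t-c$;
\item[(iii)] $\fgrade(\fa_\p,R_\p)\ge f(\p)-c$ for all $\p\in\Spec R$.
\end{itemize}
Then \textup{(i)}$\Leftrightarrow$\textup{(ii)}$\Rightarrow$\textup{(iii)}. If $R$ has a dualizing complex, all three are equivalent.
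\end{Prop}

\begin{proof}
\emph{(i) implies (ii) and (iii).} The $\fa$-torsion modules form a locally noetherian Grothendieck category $\mathcal T$, which is closed under injective envelopes of $R$-modules. Products in $\mathcal T$ are obtained by applying $\Gamma_\fa$ to products of modules. The classes $\I_j(f)\cap\mathcal T$ form an $n$-chain in $\mathcal T$. Since $\Hom(K,\Gamma_\fa D)=\Hom(K,D)$ for complexes $K$ in $\mathcal T$, the complex $\Gamma_\fa D$ is a test complex for this chain. Its $I$th power in $\mathcal T$ is $\Gamma_\fa(D^I)$.

Apply Proposition \ref{prop:cover} in $\mathcal T$ to $M=R/\fa^r$. We obtain a complex $J$ of $\fa$-torsion modules with $J^j\in\I_{j+c}(f)$, and a morphism $J\to R/\fa^r$ in the derived category which is onto on $H^0$. Choose a cycle in $J^0$ whose class maps to $1$. It is killed by $\fa^s$ for some $s\ge r$. Hence the canonical surjection factors in the derived category as
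\[
R/\fa^s\longrightarrow J\longrightarrow R/\fa^r .
\]
Now $\Gamma_{Z_t}J^j=0$ for $j<t-c$, and $\Gamma_{\p R_\p}(J^j_\p)=0$ for $j<f(\p)-c$. This gives (ii) and (iii).

\emph{(ii) implies (i).} Fix $I$, and put $T^m=\Ext^m(-,D^I)$. Then $H^m(\Gamma_\fa(D^I))=\varinjlim_rT^m(R/\fa^r)$. So it suffices to prove the following claim for every $e\ge0$:
\begin{quote}
If $(M_r)$ is a tower of modules such that $(H^j_{Z_t}(M_r))_r$ is pro-zero whenever $j<t-e$, then $\varinjlim_rT^m(M_r)=0$ for $m>e$.
\end{quote}
This is trivial for $e\ge n$, and we use downward induction. The tower $(\Gamma_{Z_{e+1}}M_r)$ is pro-zero, so factoring it out changes neither the hypothesis nor the conclusion. We may thus assume that $E_r:=E(M_r)$ lies in $\I_e(f)$. Extend the transition maps to the $E_r$, and put $N_r=E_r/M_r$.

For $t>e$ we have $\Gamma_{Z_t}E_r=0$, so $H^j_{Z_t}(N_r)\cong H^{j+1}_{Z_t}(M_r)$. Hence $(N_r)$ satisfies the hypothesis for $e+1$. For $m>e$, consider the exact sequence
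\[
T^m(E_r)\to T^m(M_r)\to T^{m+1}(N_r).
\]
The first term vanishes because $E_r[-e]\in\V_f$. The last has zero direct limit by induction. This proves the claim.

\emph{(iii) implies (ii), given a dualizing complex $\omega$.} In this case $\dim R<\infty$. By local duality \cite[Chapter V]{Har}, there is a bounded function $d\colon\Spec R\to\mathbb Z$ such that, for finitely generated $M$, the module $H^j_{\p R_\p}(M_\p)$ is naturally the Matlis dual of $\Ext_R^{d(\p)-j}(M,\omega)_\p$. Only finitely many integers $q=d(\p)-j$ arise with $0\le j<n$.

Fix $r$. As $s$ grows, the kernels of
\[
\Ext^q_R(R/\fa^r,\omega)\longrightarrow\Ext^q_R(R/\fa^s,\omega)
\]
form an ascending chain in a finitely generated module. Choose $s$ at which these chains have stabilized for all the relevant $q$. If $0\le j<f(\p)-c$ and $q=d(\p)-j$, then (iii) says that the displayed map vanishes at $\p$ for some large index, and therefore for our $s$. Since $s$ is independent of $\p$, the tower
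\begin{equation}\label{eq:uniform}
\Big(\bigoplus_{\p\in Z_t}H^j_{\p R_\p}(R_\p/\fa^r_\p)\Big)_r
\end{equation}
is pro-zero for $j<t-c$.

Finally, for an injective resolution $J$ of a module, filter $\Gamma_{Z_t}J$ by the supports $\{\p\in Z_t\mid\operatorname{ht}\p\ge h\}$. This finite filtration has factors $\bigoplus\Gamma_{\p R_\p}(J_\p)$, the sum being over the $\p\in Z_t$ of height $h$. Hence the tower $(H^j_{Z_t}(R/\fa^r))_r$ has a finite filtration by subquotients of \eqref{eq:uniform}, and so is pro-zero.
\end{proof}

Fix a cover of $X$ by finitely many affine open sets $U_a=\Spec R_a$, with inclusions $u_a\colon U_a\to X$. For each index $b$, let $\fa_b\subseteq\OO_X$ be a coherent ideal defining $X\setminus U_b$.

\begin{Def}\label{def:adm}
A monotone function $f\colon X\to\{0,\dots,n\}$ is \emph{admissible} if
\begin{itemize}
\item[(A1)] $f(x)\le\depth\OO_{X,x}$ for all $x\in X$;
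\item[(A2)] the tower $(H^j_{Z_t}(\OO_X/\fa_b^r))_r$ is pro-zero for all $b$, $t$ and $j\le t-2$.
\end{itemize}
\end{Def}

\begin{Th}\label{thm:main}
Let $X$ be a noetherian scheme and $n\ge0$. Then
\[
f\longmapsto\C_f=\{F\in\QCoh X\mid\depth F_x\ge f(x)\text{ for all }x\in X\}
\]
is a bijection from the admissible functions $X\to\{0,\dots,n\}$ to the hereditary $n$-cotilting classes in $\QCoh X$. In particular, admissibility does not depend on the cover.

If $f$ is admissible and $D_a$ is the complex of $R_a$-modules given by Construction \ref{constr} for $f|_{U_a}$, then $\C_f$ is induced by the $n$-cotilting sheaf $\bigoplus_a u_{a*}H^0(D_a)$.
\end{Th}

\begin{proof}
Let $f$ be any monotone function, and put $D=\bigoplus_au_{a*}D_a$. The functor $u_{a*}$ preserves direct sums and takes $E(x)$ to $E(x)$, so $D^j\in\I_j(f)$. By adjunction,
\[
\Ext^m(K,D)\cong\bigoplus_a\Ext^m(K|_{U_a},D_a).
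\]
Membership in $\V_f$ is a local condition, so $D$ is a test complex by Proposition \ref{prop:test}. In view of Theorem \ref{thm:abstract}, it remains to show that $f$ is admissible if and only if all powers $D^I$ are exact in positive degrees.

Being a right adjoint, $u_{a*}$ preserves products. Exactness can be checked on sections over the $U_b$. So the condition on the powers of $D$ says that
\begin{equation}\label{eq:cech}
H^m\big(\Gamma(U_a\cap U_b,D_a^I)\big)=0\qquad\text{for all $a$, $b$, $I$ and $m>0$,}
\end{equation}
where $D_a^I$ is the product of complexes of $R_a$-modules, viewed on $U_a$.

By Theorem \ref{thm:abstract} for $R_a$-modules, the case $a=b$ of \eqref{eq:cech} holds if and only if $R_a\in\C_{f|_{U_a}}$. Together, these cases are equivalent to (A1).

Assume (A1), and put $\fa=\fa_b(U_a)$. Injective $R_a$-modules define flasque sheaves, so there is an exact sequence of complexes
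\[
0\to\Gamma_\fa(D_a^I)\to D_a^I\to\Gamma(U_a\cap U_b,D_a^I)\to0 .
\]
The middle term is exact in positive degrees. Thus \eqref{eq:cech} for the pair $(a,b)$ is equivalent to $H^m(\Gamma_\fa(D_a^I))=0$ for all $m>1$ and all $I$. By Proposition \ref{prop:key} with $c=1$, this is condition (A2) for $b$, restricted to $U_a$. As the cover is finite, the proof is complete.
\end{proof}

\begin{Cor}\label{cor:delta}
Let $f$ be monotone, and put
\[
\delta(x)=\min\big\{\depth\OO_{X,x},\ 1+\min_b\fgrade(\fa_{b,x},\OO_{X,x})\big\}.
\]
\begin{itemize}
\item[(i)] If $X$ is semi-separated or $n\le1$, then $f$ is admissible if and only if \textup{(A1)} holds.
\item[(ii)] If $f$ is admissible, then $f\le\delta$. The converse holds if every $R_a$ has a dualizing complex, for example if $X$ is of finite type over a field or over $\mathbb Z$.
\end{itemize}
\end{Cor}

\begin{proof}
For $n\le1$, condition (A2) is empty. If all $U_a\cap U_b$ are affine, then \eqref{eq:cech} follows from its case $a=b$. Part (ii) follows from Proposition \ref{prop:key} with $c=1$.
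\end{proof}

We recall a known formula for the formal grade. Let $S$ be a Cohen--Macaulay local ring and $\fa$ a proper ideal, and put $\cd(\fa,M)=\sup\{i\mid H^i_\fa(M)\ne0\}$. If $\omega$ is the canonical module of $\widehat S$, then $\varprojlim_rH^j_\m(S/\fa^r)$ is the Matlis dual of $H^{\dim S-j}_\fa(\omega)$. For a finitely generated module, $\cd$ depends only on the support \cite{DNT}. Hence
\begin{equation}\label{eq:cd}
\fgrade(\fa,S)=\dim S-\cd(\fa,S).
\end{equation}

Call a quasi-coherent sheaf $F$ \emph{big Cohen--Macaulay} if $\depth F_x\ge\dim\OO_{X,x}$ for all $x$. On a Cohen--Macaulay scheme, all flat sheaves have this property.

\begin{Cor}\label{cor:CM}
Let $X$ be Cohen--Macaulay of finite Krull dimension. Every quasi-coherent sheaf on $X$ is a quotient of a big Cohen--Macaulay sheaf if and only if $X$ is semi-separated.
\end{Cor}

\begin{proof}
By Theorems \ref{thm:abstract} and \ref{thm:main}, the first condition says that $f(x)=\dim\OO_{X,x}$ is admissible. This holds for semi-separated $X$ by Corollary \ref{cor:delta}(i).

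Conversely, $f\le\delta$ and \eqref{eq:cd} give $H^i_{\fa}(R_a)=0$ for $\fa=\fa_b(U_a)$ and all $i\ge2$. Then $H^i_\fa$ vanishes on all $R_a$-modules for $i\ge2$. So quasi-coherent sheaves on $U_a\cap U_b$ have no higher cohomology, and $U_a\cap U_b$ is affine by Serre's criterion.
\end{proof}

\section{Twists and localization}

Let $C$ be an $n$-cotilting sheaf and $\C={}^\perp C$. We now give criteria for $\C$ to be hereditary. As in the affine case \cite{APST}, the proof is a downward induction that passes through residue fields.

\begin{Lemma}\label{lem:residue}
Let $i\ge0$, and assume that $\C_j$ is closed under injective envelopes for all $j>i$. Let $F\in\C_i$ have minimal injective resolution $J$, and let $x\in\Ass F$. Then $E(x)\in\C_i$ in each of the following cases:
\begin{itemize}
\item[(1)] some $N\in\C_i$ contains $k(x)$;
\item[(2)] $(\iota_{x*}J_x)[-i]\in\V(C)$.
\end{itemize}
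\end{Lemma}

\begin{proof}
By the assumption, $E^j(N)\in\C_{i+1+j}$ for every $N\in\C_{i+1}$. In case (1), let $K$ be the minimal injective resolution of $N$. In case (2), let $K=\iota_{x*}J_x$; then $K^j$ is the summand of $J^j$ formed by the $E(y)$ with $x\in\overline{\{y\}}$, and $H^0(K)=\iota_{x*}F_x$. In both cases $K$ is a complex of injective sheaves with
\[
K^j\in\C_{i+1+j},\qquad\Ext^{i+1}(K,C)=0,\qquad k(x)\subseteq H^0(K).
\]
Write $K^0=E(x)\oplus E'$ with $k(x)\subseteq E(x)$. Then $E(x)\in\C_{i+1}$. Both $k(x)$ and $E(x)/k(x)$ have injective resolutions with terms in $\Add E(x)$, so they lie in $\C_{i+1}$ by Lemma \ref{lem:basic}(iv).

The same lemma now gives $\Ext^{i+2}(K/k(x),C)=0$. Hence $\Ext^{i+1}(k(x),C)=0$, and $k(x)\in\C_i$. Finally, $E(x)$ is a directed union of finite extensions of copies of $k(x)$, so $E(x)\in\C_i$ by Lemma \ref{lem:limits}(i).
\end{proof}

Condition (ii) below is the sheaf Hom form of the tensor compatibility of $t$-structures considered in \cite{DS,HHL}.

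\begin{Th}\label{thm:twist}
The following are equivalent for an $n$-cotilting class $\C={}^\perp C$ in $\QCoh X$:
\begin{itemize}
\item[(i)] $\C$ is hereditary, that is, $\C=\C_f$ for an admissible $f$;
\item[(ii)] $\V(C)$ is closed under $\mathbf R\sHom(G,-)$ for every coherent sheaf $G$.
\end{itemize}
If $X$ is semi-separated, they are equivalent to
\begin{itemize}
\item[(iii)] $\C$ is closed under tensoring with flat quasi-coherent sheaves.
\end{itemize}
If $X$ has an ample family $\mathcal L$ of line bundles, they are equivalent to
\begin{itemize}
\item[(iv)] $\C\otimes L\subseteq\C$ for all $L\in\mathcal L$.
\end{itemize}
If $X$ has a quasi-finite morphism to a noetherian affine scheme, then \textup{(i)} always holds.
\end{Th}

\begin{proof}
Assume (i), so that $\V(C)=\V_f$. The isomorphism
\[
\mathbf R\Hom\big(\kappa(x),\mathbf R\Hom(G_x,K_x)\big)\cong\mathbf R\Hom\big(G_x,\mathbf R\Hom(\kappa(x),K_x)\big)
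\]
shows that $\mathbf R\sHom(G,-)$ does not lower depth. Neither does tensoring with a flat sheaf, since $\Ext^j(\kappa(x),-)$ commutes with tensoring by flat modules. This gives (ii)--(iv).

In each of the remaining assertions, we prove by downward induction on $i$ that $\C_i$ is closed under injective envelopes. Let $F\in\C_i$. The sheaf $E(F)$ is a direct sum of sheaves $E(x)$ with $x\in\Ass F$. So it suffices to verify (1) or (2) of Lemma \ref{lem:residue} for each such $x$.

Assume (ii). Let $\fb$ range over the coherent ideals with $\fb_x=\OO_{X,x}$. There are exact sequences of complexes
\[
0\to\sHom(\OO_X/\fb,J)\to J\to\sHom(\fb,J)\to0 .
\]
In each degree, the union of the left terms is the sum of those summands $E(y)$ with $x\notin\overline{\{y\}}$. Hence $\varinjlim_\fb\sHom(\fb,J)\cong\iota_{x*}J_x$. By (ii), each $\sHom(\fb,J)[-i]$ lies in $\V(C)$. So (2) follows from Lemma \ref{lem:limits}(ii).

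Assume (iii), with $X$ semi-separated. Tensoring $\C$-resolutions shows that $\C_i$ is also closed under tensoring with flat sheaves. The map $\iota_x$ is affine and flat, so $N=\iota_{x*}F_x\cong F\otimes\iota_{x*}\OO_{X,x}$ satisfies (1).

Assume (iv). Again $\C_i\otimes L\subseteq\C_i$. Let $s$ be a global section of $L^{\otimes d}$ with $L\in\mathcal L$ and $d\ge1$. The direct image of $F|_{X_s}$ on $X$ is the direct limit of the sheaves $F\otimes L^{\otimes dr}$, so it lies in $\C_i$. The sets $X_s$ form a basis of the topology. Passing to the limit over those containing $x$, we see that $N=\iota_{x*}F_x$ satisfies (1).

Finally, let $g\colon X\to\Spec R$ be quasi-finite and $\p=g(x)$. The sheaf $N=F\otimes_RR_\p$ is a direct limit of copies of $F$, so $N\in\C_i$. Let $Z=\overline{\{x\}}$ with its reduced structure, and put $M=\sHom(\OO_Z,F)\subseteq F$. Then $M_x\ne0$. The scheme $Z\times_R\Spec R_\p$ is the fibre of $Z$ over $\p$. It is integral and finite over $\kappa(\p)$, so it equals $\Spec\kappa(x)$. Therefore $M\otimes_RR_\p\subseteq N$ is a non-zero direct sum of copies of $k(x)$, and (1) holds.
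\end{proof}

\begin{Cor}\label{cor:all}
If $X$ is quasi-finite over a noetherian affine scheme, for example quasi-affine, then the admissible functions $X\to\{0,\dots,n\}$ parametrize all $n$-cotilting classes in $\QCoh X$.
\end{Cor}

\section{Gluing and injective envelopes}

We close with two phenomena that first occur in injective dimension two. The first is that (A2) is a genuine restriction.

\begin{Example}\label{ex:glue}
Let $R$ be a finitely generated Cohen--Macaulay algebra over a field $k$, and let $X$ consist of two copies of $\Spec R$ glued along the complement of $V(\fa)$. Then $X$ is quasi-finite over $\Spec R$. So all its cotilting classes are of the form $\C_f$, with $f$ monotone and $f\le\delta$. By \eqref{eq:cd}, at either point over $\p\in V(\fa)$ we have
\[
\delta=\min\{\dim R_\p,\ \dim R_\p+1-\cd(\fa_\p,R_\p)\}.
\]

(a) For $\mathbb A^d$ with a doubled origin, $d\ge2$, we get $\delta=1$ at both origins, although the depth there is $d$.

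(b) Let $R=k[x,y,z,w]/(xw-yz)$ and $\fa=(x,y)$. At the vertex the cohomological dimension is $2$, since $\fa$ has two generators and $R/(z,w)=k[x,y]$. So $\delta=2$ there, while the depth is $3$. Thus the obstruction can appear even when the doubled locus is a divisor.

(c) Let $R$ be the coordinate ring of the space of $2\times3$ matrices, and $\fa$ the ideal of $2\times2$ minors. At the origin, the cohomological dimension is $2$ in positive characteristic \cite[Chapter III, \S4]{PS}, and $3$ in characteristic zero (Hochster; see \cite{BS}). Hence $\delta=5$ and $\delta=4$, respectively. The sheaves of depth at least $5$ at both origins of this smooth scheme therefore form a cotilting class if and only if $\operatorname{char}k>0$.
\end{Example}

The second phenomenon concerns Definition \ref{def:cotilt}. By \cite{CS}, a $1$-cotilting class on a projective scheme is twist invariant as soon as it is closed under injective envelopes. For $n=2$, the class $\C_1$ must be taken into account as well.

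\begin{Th}\label{thm:P3}
Let $L$ be a line in $X=\mathbb P^3_k$. The class
\[
\C=\{F\in\QCoh X\mid F\text{ is torsion-free and }\Ext^1(\OO_L,F)=0\}
\]
is $2$-cotilting and closed under injective envelopes. It is not closed under tensoring with $\OO(1)$, and hence it is not hereditary.
\end{Th}

\begin{proof}
The class $\mathcal F=\{N\mid\Hom(\OO_L,N)=0\}$ is the torsion-free class of a torsion pair. It contains all torsion-free sheaves, so it is generating, and it is closed under direct limits. By \cite[\S3]{CS}, every torsion-free class with these two properties is $1$-cotilting. Thus $\mathcal F={}^\perp B=\Cog B$ for a sheaf $B$ of injective dimension at most one.

Let $Q$ be the sheaf of rational functions, so that $\Add Q=\Prod Q$ is the class of torsion-free injective sheaves. Choose an $\Add Q$-precover $\pi\colon Q'\to B$. We claim that for $F\in\mathcal F$, the map $\Hom(F,\pi)$ is onto if and only if $F\in\C$.

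If it is onto, an embedding $F\to B^I$ lifts to $(Q')^I$, so $F$ is torsion-free. For torsion-free $F$, a map $F\to B$ lifts along $\pi$ if and only if it extends to $E(F)$. Since $\Ext^1(E(F),B)=0$, all maps extend if and only if $E(F)/F\in{}^\perp B=\mathcal F$. As $\Hom(\OO_L,E(F)/F)\cong\Ext^1(\OO_L,F)$, the claim follows.

All line bundles lie in $\C$, because $L$ has codimension two. So $\C$ is generating and $\pi$ is epic. Put $A=\Ker\pi$ and $C=A\oplus Q$. Then $C$ has injective dimension at most two, and
\[
\Ext^1(F,A)\cong\Coker\Hom(F,\pi),\qquad\Ext^2(F,A)\cong\Ext^1(F,B).
\]
By the claim, ${}^\perp C=\C\subseteq\Cog Q$. This gives (C1) and (C3). For any set $I$, the sheaf $A^I\subseteq(Q')^I$ is torsion-free, and $(Q')^I/A^I$ embeds in $B^I\in\mathcal F$. Hence $\Ext^1(\OO_L,A^I)=0$, which gives (C2).

The class $\C$ is closed under injective envelopes since it contains $\Add Q$. Let $\mathcal J$ be the ideal sheaf of $L$. Then $\Ext^1(\OO_L,\mathcal J(m))\cong H^0(L,\OO_L(m))$. So $\mathcal J(-1)\in\C$, but $\mathcal J\notin\C$.
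\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} J.~Ad\'amek and J.~Rosick\'y, \emph{Locally Presentable and Accessible Categories}, London Math. Soc. Lecture Note Ser. 189, Cambridge Univ. Press, 1994.

\bibitem{APST} L.~Angeleri H\"ugel, D.~Posp\'{\i}\v{s}il, J.~\v{S}\v{t}ov\'{\i}\v{c}ek and J.~Trlifaj, Tilting, cotilting, and spectra of commutative noetherian rings, \emph{Trans. Amer. Math. Soc.} 366 (2014), 3487--3517.

\bibitem{AB} M.~Auslander and R.-O.~Buchweitz, The homological theory of maximal Cohen--Macaulay approximations, \emph{M\'em. Soc. Math. France} 38 (1989), 5--37.

\bibitem{Baz03} S.~Bazzoni, Cotilting modules are pure-injective, \emph{Proc. Amer. Math. Soc.} 131 (2003), 3665--3672.

\bibitem{Baz04} S.~Bazzoni, A characterization of $n$-cotilting and $n$-tilting modules, \emph{J. Algebra} 273 (2004), 359--372.

\bibitem{BS} W.~Bruns and R.~Schw\"anzl, The number of equations defining a determinantal variety, \emph{Bull. London Math. Soc.} 22 (1990), 439--445.

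\bibitem{CS} P.~\v{C}oupek and J.~\v{S}\v{t}ov\'{\i}\v{c}ek, Cotilting sheaves on Noetherian schemes, \emph{Math. Z.} 296 (2020), 275--312.

\bibitem{DNT} K.~Divaani-Aazar, R.~Naghipour and M.~Tousi, Cohomological dimension of certain algebraic varieties, \emph{Proc. Amer. Math. Soc.} 130 (2002), 3537--3544.

\bibitem{DS} U.~V.~Dubey and G.~Sahoo, Compactly generated tensor $t$-structures on the derived category of a Noetherian scheme, arXiv:2204.05015.

\bibitem{Gab} P.~Gabriel, Des cat\'egories ab\'eliennes, \emph{Bull. Soc. Math. France} 90 (1962), 323--448.

\bibitem{Har} R.~Hartshorne, \emph{Residues and Duality}, Lecture Notes in Math. 20, Springer, 1966.

\bibitem{HHL} D.~Herbera, M.~Hrbek and G.~Le Gros, Semi-Bousfield classes and nonmonotone perversities, arXiv:2605.30262.

\bibitem{Hun} R.~H.~Hunter, Balanced subgroups of abelian groups, \emph{Trans. Amer. Math. Soc.} 215 (1976), 81--98.

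\bibitem{PS} C.~Peskine and L.~Szpiro, Dimension projective finie et cohomologie locale, \emph{Publ. Math. IH\'ES} 42 (1973), 47--119.

\bibitem{Sar} J.~\v{S}aroch, Approximations and Mittag-Leffler conditions: the tools, \emph{Israel J. Math.} 226 (2018), 737--756.

\bibitem{Sch} P.~Schenzel, On the formal cohomology of local rings, arXiv:0704.2005.

\bibitem{SS} A.~Sl\'avik and J.~\v{S}\v{t}ov\'{\i}\v{c}ek, On flat generators and Matlis duality for quasicoherent sheaves, arXiv:1902.05740.

\bibitem{Sto} J.~\v{S}\v{t}ov\'{\i}\v{c}ek, All $n$-cotilting modules are pure-injective, \emph{Proc. Amer. Math. Soc.} 134 (2006), 1891--1897.

\bibitem{STH} J.~\v{S}\v{t}ov\'{\i}\v{c}ek, J.~Trlifaj and D.~Herbera, Cotilting modules over commutative noetherian rings, \emph{J. Pure Appl. Algebra} 218 (2014), 1696--1711.

\end{thebibliography}

\end{document}
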